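\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\D{{\Delta}}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Morita's Formulas from Riemann's Bilinear Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14H10; Secondary 14C25, 57R20}
\maketitle

\section{Introduction}

The subject of this note is Morita's theorem that the class on the moduli
space of curves determined by the Ceresa cycle $C-C^-$ is $(8g+4)\lambda$.
We give a short proof of it, in the form stated by Hain and Reed \cite{hr}
(Theorem~\ref{main} below), and obtain their other three formulas of Morita
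along the way. The idea is to replace the Ceresa cycle, which lives in the
jacobian, by a class of degree zero on the curve itself with coefficients in
$\Lambda^2H_1(C)$. It can then be treated exactly like a divisor of degree
zero.

Let $\M_g$ be the moduli stack of smooth complex projective curves of genus
$g\ge1$ (of elliptic curves if $g=1$). Let $\cC_g$ be the universal curve and
$\cC_g^2$ its fiber square. Write $\lambda$ for the first Chern class of the
Hodge bundle, $\psi$ for that of the relative cotangent bundle of $\cC_g$,
and $\kappa_1$ for the fiber integral of $\psi^2$.\footnote{Our $\psi$ is
$\omega$ in \cite{hr} and $-e$ in Morita's papers, where $\kappa_1$ is
$e_1$.} On $\cC_g^2$ we have the two pullbacks $\psi_1,\psi_2$ of $\psi$ and
the class $\D$ of the diagonal.

A local system of lattices $W_\Z$, with $W=W_\Z\otimes\R$, defines a flat
bundle of tori $\J(W)=W/W_\Z$. The local lifts to $W$ of a section $s$ of
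$\J(W)$ differ by flat sections, so $ds$ is a well defined closed $W$-valued
1-form. A flat integral skew form $q$ on $W$ gives a parallel 2-form on
$\J(W)$ that vanishes on the zero section. Its class $\phi(W)$ satisfies
\begin{equation}\label{phi}
s^\ast\phi(W)=\tfrac12\,[q(ds,ds)].
\end{equation}
As in \cite{hr}, $2\phi(W)$ is regarded as an integral class, trivial on the
zero section.

First take $W=H$, the local system with fiber $H_1(C,\R)$, with the
intersection form $q_1$. The bundle of jacobians $\J(H)$ has the sections
$$
\kappa(C,x)=(2g-2)x-K_C \quad\text{and}\quad \delta(C,x,y)=y-x
$$
over $\cC_g$ and $\cC_g^2$.\footnote{By (\ref{phi}), replacing a section by
its negative changes none of the theorems. So the sign conventions for
$\delta$, and for $\mu$ below, are immaterial.} Put
$\phi_H=\kappa^\ast\phi(H)$.

\begin{theorem}[Morita {\cite[(1.3)]{morita1}}]\label{difference}
If $g\ge1$, then $\delta^\ast\phi(H)=\D+(\psi_1+\psi_2)/2$ in
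$H^2(\cC_g^2,\Q)$.
\end{theorem}

\begin{theorem}[Morita {\cite[(1.7)]{morita2}}]\label{canonical}
If $g\ge1$, then $\phi_H=2g(g-1)\psi-6\lambda$ in $H^2(\cC_g,\Q)$.
\end{theorem}

Next give $\Lambda^kH$ the form
$$
q_k(h_1\wedge\dots\wedge h_k,\,h_1'\wedge\dots\wedge h_k')
=\det q_1(h_i,h_j'),
$$
and take $W=L:=\Lambda^3H$ with the form $q_3$. Let $C_x\subset\Jac C$ be
the image of $y\mapsto y-x$, and $C_x^-$ the image of $C_x$ under $-1$. The
Abel--Jacobi invariant of the Ceresa cycle $C_x-C_x^-$ is a section $\mu$ of
$\J(L)$ over $\cC_g$. Put $\phi_L=\mu^\ast\phi(L)$.

\begin{theorem}[Morita {\cite[(5.1)]{morita3}}]\label{chern}
If $g\ge1$, then $2\phi_H+3\phi_L=2g(2g+1)\psi$ in $H^2(\cC_g,\Q)$.
\end{theorem}

Finally, let $\zeta=\sum a_j\wedge b_j$, where $a_j,b_j$ is a symplectic
basis of $H$. Let $L/H$ be the cokernel of $h\mapsto h\wedge\zeta$, with the
form $q_{L/H}$ of \cite{hr}, which is recalled in Section~\ref{algebra}. The
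image of $\mu$ in $\J(L/H)$ does not depend on $x$ and defines a section
$\nu$ over $\M_g$. Put $\phi_{L/H}=\nu^\ast\phi(L/H)$. The main result is:

\begin{theorem}[Morita {\cite[(5.8)]{morita3}}, Hain--Reed \cite{hr}]
\label{main}
If $g\ge1$, then
$$
2\phi_{L/H}=(8g+4)\lambda\in H^2(\M_g,\Z).
$$
\end{theorem}

\begin{remark}\label{inputs}
The proofs quote two classical results about $\M_g$. Neither concerns the
Ceresa cycle.
\begin{enumerate}
\item Mumford's relation $\kappa_1=12\lambda$ in $H^2(\M_g,\Q)$
\cite[\S5]{mumford}. We obtain the formulas in terms of $\kappa_1$, as
Morita stated them, and use this to rewrite them.
\item Powell's theorem that $H_1(\M_g,\Z)=0$ for $g\ge3$ \cite{powell}. It
is used only to pass to integral coefficients. In genus 1 and 2 the
discriminant modular forms take its place.
\end{enumerate}
The closest earlier proofs are those of de Jong \cite{dejong} and of
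Kawazumi and Morita \cite{km}. Section~\ref{remarks} explains what is taken
from earlier work and which steps have been removed.
\end{remark}

\section{Integration over the Fiber}\label{fiber}

Cohomology has real coefficients unless stated otherwise. Since pullback to a
finite cover is injective on real cohomology, we may add a level 3 structure
and treat the moduli spaces as smooth connected varieties. To multiply vector
valued forms, we wedge the forms and apply the indicated operation to the
coefficients, with no further sign.

Let $\pi:X\to B$ be a smooth family of curves of genus $g$ with a section
$x$. The map $y\mapsto y-x$ is a section of $\J(H)$ over $X$. Let $\alpha$
be its derivative. This is a closed $H$-valued 1-form on $X$ with
$x^\ast\alpha=0$, and its powers $\alpha^k$ are closed $k$-forms with values
in $\Lambda^kH$.

On a fiber $C$ we have $\alpha=\sum(\xi_ja_j+\xi_j'b_j)$, where
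$\xi_j,\xi_j'$ are the harmonic forms dual to $a_j,b_j$. They form a
symplectic basis of $H^1(C)$, so
$$
\int_C\alpha^2/2=\zeta,\qquad \int_C\alpha\wedge\xi_j=-b_j,\qquad
\int_C\alpha\wedge\xi'_j=a_j.
$$
The last two equalities give Riemann's bilinear relation in the form
\begin{equation}\label{riemann}
\int_C\xi\wedge\xi'
=q_1\Big(\int_C\alpha\wedge\xi,\ \int_C\alpha\wedge\xi'\Big)
\end{equation}
for all closed 1-forms $\xi,\xi'$ on $C$. Here is the version for families.

\begin{lemma}\label{index}
Let $V$ be a real local system on $B$ with a flat symmetric bilinear form
$Q$. If $u\in H^2(X,\pi^\ast V)$ has integral zero on each fiber, then
$$
\pi_\ast Q(u,u)=-(q_1\otimes Q)(\hat u,\hat u),\quad\text{where }
\hat u=\pi_\ast(\alpha\otimes u)\in H^1(B,H\otimes V).
$$
\end{lemma}

\begin{proof}
Represent $u$ by a closed form. Cover $B$ by balls $U_i$ and choose a
partition of unity $\rho_i$. Since $\pi^{-1}(U_i)$ deformation retracts to a
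fiber, $u=d\theta_i$ there. Subtracting $d\sum\rho_i\theta_i$ replaces $u$
by $-\sum d\rho_i\wedge\theta_i$. So we may assume that, in local real
coordinates $t_k$ on $B$,
$$
u=\sum_k dt_k\wedge u_k
$$
for some $V$-valued 1-forms $u_k$. Evaluating $du=0$ on a lift of
$\partial/\partial t_k$ and two vertical vectors shows that $u_k$ is closed
on each fiber. Now
$$
\hat u=-\sum_k dt_k\int_C\alpha\otimes u_k,\qquad
\pi_\ast Q(u,u)=-\sum_{k,l}dt_k\wedge dt_l\int_C Q(u_k,u_l).
$$
Apply (\ref{riemann}) to the components of $u_k$ and $u_l$ in a flat frame
of $V$.
\end{proof}

The only property of the Ceresa cycle that we need is the standard formula
for the derivative of its Abel--Jacobi invariant.

\begin{lemma}\label{derivative}
We have $d\mu=\pi_\ast(\alpha^3)/3$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the tautological $H$-valued 1-form on the torus
$A=H/H_\Z$. Integration of $\vartheta^3/6$ identifies $H_3(A,\Z)$ with
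$L_\Z$. The Abel--Jacobi invariant of a cycle $\partial\Gamma$ is given by
integrating invariant 3-forms over $\Gamma$, so it is
$\int_\Gamma\vartheta^3/6\in L/L_\Z$.

Over a ball in $B$, the flat structure identifies all the jacobians with $A$,
and $y\mapsto y-x$ becomes a map $f$ to $A$ with $f^\ast\vartheta=\alpha$.
Along a path $\gamma$ in the ball, $C_x$ sweeps out the 3-chain
$S=f_\ast[\pi^{-1}\gamma]$. The Ceresa cycle therefore changes by the
boundary of $S-(-1)_\ast S$. Since $(-1)^\ast\vartheta^3=-\vartheta^3$, the
change in $\mu$ is
$2\int_S\vartheta^3/6=\int_\gamma\pi_\ast(\alpha^3)/3$.
\end{proof}

If $y$ is a section of $\pi$, write $D_y\in H^2(X)$ for the class of its
image. For every class $\xi$ on $X$ we have $D_y\,\xi=y_\ast y^\ast\xi$, and
hence $\pi_\ast(D_y\,\xi)=y^\ast\xi$. The normal bundle of a section is the
relative tangent bundle along it. Therefore
\begin{equation}\label{sections}
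\alpha D_x=0,\qquad \pi_\ast(\alpha D_y)=[d(y-x)],\qquad
\pi_\ast(D_y^2)=-\psi_y
\end{equation}
in cohomology, where $\psi_y$ is the class of the cotangent line at $y$.

\section{Proof of Theorem~\ref{difference}}

Take $B=\cC_g^2$ and the universal curve over it, with its sections $x$ and
$y$. Apply Lemma~\ref{index} with $V=\R$ and $u=D_y-D_x$. By
(\ref{sections}), $\hat u=[d\delta]$. Since
$\pi_\ast(D_xD_y)=y^\ast D_x=\D$, we get
$$
2\delta^\ast\phi(H)=-\pi_\ast\big((D_y-D_x)^2\big)=\psi_1+\psi_2+2\D. \qed
$$

\section{Exterior Algebra}\label{algebra}

Define $\tr:\Lambda^2H\to\R$ and $\iota:L\to H\otimes\Lambda^2H$ by
$\tr(h\wedge h')=q_1(h,h')$ and
$$
\iota(h_1\wedge h_2\wedge h_3)
=h_1\otimes(h_2\wedge h_3)+h_2\otimes(h_3\wedge h_1)
+h_3\otimes(h_1\wedge h_2).
$$
Then $\tr w=q_2(\zeta,w)$ and $\tr\zeta=g$. The contraction of \cite{hr} is
$c=(1\otimes\tr)\iota:L\to H$, and a check on the basis $a_j,b_j$ gives
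$c(h\wedge\zeta)=(g-1)h$. For $g\ge2$ the form on $L/H$ is defined by
$$
q_{L/H}(l,l')=(g-1)\,q_3(l_0,l_0'),\quad\text{where }
l_0=l-\frac{c(l)\wedge\zeta}{g-1}\in\ker c.
$$

\begin{lemma}\label{linear}
For $l,l'\in L$ we have
\begin{enumerate}
\item[(a)] $(q_1\otimes q_2)(\iota l,\iota l')=3q_3(l,l')$;
\item[(b)] $q_{L/H}(l,l')=(g-1)q_3(l,l')-q_1(cl,cl')$ if $g\ge2$.
\end{enumerate}
If $\alpha$ is an $H$-valued 1-form and
$\eta=\tr(\alpha^2/2)=q_1(\alpha,\alpha)/2$, then
\begin{enumerate}
\item[(c)] $\iota(\alpha^3)=3\,\alpha\otimes\alpha^2$ and
$q_2(\alpha^2/2,\alpha^2/2)=-2\eta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding a determinant along its first row gives
$$
q_3(h\wedge w,l')=(q_1\otimes q_2)(h\otimes w,\iota l')
\qquad(h\in H,\ w\in\Lambda^2H).
$$
This implies (a), because $\iota$ followed by the wedge product is
multiplication by 3. For $w=\zeta$ it reads
$q_3(h\wedge\zeta,l')=q_1(h,cl')$. So $\ker c$ is orthogonal to
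$H\wedge\zeta$, and
$$
q_3(l_0,l_0')=q_3(l_0,l')=q_3(l,l')-q_1(cl,cl')/(g-1),
$$
which is (b).

The first part of (c) holds because a product of three 1-forms is invariant
under cyclic permutation. For the second, write $\alpha=\sum\alpha_ie_i$ in
a basis of $H$ and put $q_{ij}=q_1(e_i,e_j)$, so that
$2\eta=\sum q_{ij}\alpha_i\alpha_j$. Since the $\alpha_i$ anticommute,
$$
q_2(\alpha^2,\alpha^2)
=\sum(q_{ik}q_{jl}-q_{il}q_{jk})\,\alpha_i\alpha_j\alpha_k\alpha_l
=-(2\eta)^2-(2\eta)^2.
$$
Now divide by 4.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof_main}

Let $\pi:\cC_g^2\to\cC_g$ be the first projection and $x$ the diagonal
section. Then $D_x=\D$, $\alpha=d\delta$, and $\eta$ represents
$\delta^\ast\phi(H)$. Put $\phi_c=(c\mu)^\ast\phi(H)$.

\begin{proposition}\label{key}
In $H^2(\cC_g)$,
$$
3\phi_L=2g\psi+4\pi_\ast(\eta^2)\quad\text{and}\quad
\phi_c=2g^2\psi-2\pi_\ast(\eta^2).
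$$
\end{proposition}

\begin{proof}
The class
$$
u=\alpha^2/2-\zeta\D\in H^2(\cC_g^2,\Lambda^2H)
$$
has integral zero on each fiber. Since $\alpha\D=0$,
Lemmas~\ref{derivative} and \ref{linear}(c) give
$$
\hat u=\pi_\ast(\alpha\otimes\alpha^2)/2=\iota[d\mu]/2
\quad\text{and}\quad q_2(u,u)=-2\eta^2+g\D^2.
$$
Lemma~\ref{index} with $Q=q_2$, together with Lemma~\ref{linear}(a), now
says that
$$
-2\pi_\ast(\eta^2)-g\psi=-\tfrac34[q_3(d\mu,d\mu)]=-\tfrac32\phi_L.
$$
Similarly, $v=\tr u=\eta-g\D$ has $\hat v=c[d\mu]/2$ and
$v^2=\eta^2+g^2\D^2$. So Lemma~\ref{index} with $V=\R$ says that
$$
\pi_\ast(\eta^2)-g^2\psi=-\tfrac14[q_1(c\,d\mu,c\,d\mu)]=-\tfrac12\phi_c.
$$
These are the two assertions.
\end{proof}

By Theorem~\ref{difference}, $\eta=\D+(\psi_1+\psi_2)/2$. Here
$\psi_1=\pi^\ast\psi$, $\pi_\ast\psi_2=2g-2$ and
$\pi_\ast(\psi_2^2)=\kappa_1$. Hence $\pi_\ast(\eta\psi_1)=g\psi$ and
$\pi_\ast(\eta\psi_2)=g\psi+\kappa_1/2$. As $\eta\D=0$,
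$$
\pi_\ast(\eta^2)=\tfrac12\pi_\ast\big(\eta(\psi_1+\psi_2)\big)
=g\psi+\kappa_1/4=g\psi+3\lambda.
$$
The proposition becomes
\begin{equation}\label{values}
\phi_L=2g\psi+4\lambda,\qquad \phi_c=2g(g-1)\psi-6\lambda.
\end{equation}

Let $g\ge3$. By Lemma~\ref{linear}(b), the pullback of $\phi_{L/H}$ to
$\cC_g$ is
$$
(g-1)\phi_L-\phi_c=(4g+2)\lambda.
$$
Pullback from $\M_g$ to $\cC_g$ is injective on real cohomology, since
multiplying by $\psi/(2g-2)$ and integrating over the fiber is a left
inverse. So the theorem holds in $H^2(\M_g,\R)$. By Powell's theorem,
$H^2(\M_g,\Z)=\operatorname{Hom}(H_2(\M_g,\Z),\Z)$. This group injects into
$H^2(\M_g,\R)$, so the theorem holds over $\Z$.

If $g\le2$, both sides vanish. Indeed, $L=0$ when $g=1$. When $g=2$, the map
$H_\Z\to L_\Z$ has left inverse $c$ and both lattices have rank 4. So
$L/H=0$ in either case. On the other side, the discriminant is a nowhere
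vanishing modular form of weight 12 on $\M_1$. Igusa's form $\chi_{10}$, the
product of the squares of the even theta constants, has weight 10 and
vanishes nowhere on $\M_2$ \cite{igusa}. Thus $12\lambda=0$ in genus 1 and
$10\lambda=0$ in genus 2, integrally, while $8g+4$ is 12 and 20
respectively. \qed

\section{Proof of Theorems~\ref{canonical} and \ref{chern}}

Both theorems follow from (\ref{values}) once we know that $\phi_c=\phi_H$.
It is known that $c\mu$ is $\kappa$ up to sign (see \cite[\S1]{hr}). We need
this only for the classes of the derivatives in $H^1(\cC_g,H)$, where it can
be checked directly.

Keep the notation of Section~\ref{proof_main}. We have $\alpha\D=0$, and
$\pi_\ast(\alpha\psi_1)=\psi\,\pi_\ast\alpha=0$ because $\alpha$ has degree
one. So Theorem~\ref{difference} gives
$$
c[d\mu]=2\hat v=2\pi_\ast(\alpha\eta)=\pi_\ast(\alpha\psi_2).
$$
Choose a nowhere vanishing section of the Hodge bundle over a dense Zariski
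open subset of the base $\cC_g$. After shrinking this subset and passing to a
connected finite \'etale cover $B'$, the zeros of the corresponding
differentials are sections $y_1,\dots,y_{2g-2}$, listed with multiplicity.
Over $B'$ we have $\psi_2=\sum D_{y_i}$, and (\ref{sections}) gives
$$
\pi_\ast(\alpha\psi_2)=\sum[d(y_i-x)]=-[d\kappa].
$$
The image of $\pi_1(B')$ in $\pi_1(\cC_g)$ has finite index, so
$H^1(\cC_g,H)\to H^1(B',H)$ is injective. Therefore $c[d\mu]=-[d\kappa]$,
and $\phi_c=\phi_H$ by (\ref{phi}). \qed

\section{Remarks on Earlier Proofs}\label{remarks}

The lemmas above are not new. For divisors, Lemma~\ref{index} is the
cohomological form of the formula of Faltings \cite{faltings} and Hriljac
\cite{hriljac} for the N\'eron--Tate height. De Jong \cite{dejong} proves
Theorems~\ref{difference} and \ref{canonical} in this spirit, using the
Deligne pairing. With twisted coefficients the lemma is a case of the
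contraction formula of Kawazumi and Morita \cite{km}; see also
\cite{grigoriev}. Lemma~\ref{derivative} is the usual application of Stokes'
theorem, as in \cite[\S3]{dejong}, and Lemma~\ref{linear}(b) is stated in
\cite[\S5]{hr}. The second identity in Lemma~\ref{linear}(c) is the symmetry
behind the IH relation of \cite{gn} and \cite{km}. On a single curve, the
current corresponding to $u$ occurs in Kawazumi's harmonic Magnus expansion,
where contracting $\zeta$ with itself also produces the number $2g(2g+1)$
\cite[\S3]{kawazumi}.

The contribution of this note is the route through Proposition~\ref{key}. It
treats $u$ as a class on the whole family and reads off $\phi_L$ from its
square. This replaces the following steps of the earlier proofs.

Hain and Reed use Harer's computation of $H^2(\M_g)$ to see that
$\phi_{L/H}$ is a multiple of $\lambda$. They find the multiple from
Johnson's theorem and from brackets in the Lie algebra of the relative
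completion of the mapping class group. They also need
Theorem~\ref{canonical}, which they prove using Weierstrass points and theta
divisors. None of this enters our proof of Theorem~\ref{main}.

Morita \cite{morita3} and Kawazumi and Morita \cite{km} work in the
cohomology of the mapping class group with the extended Johnson homomorphism.
To reach Theorem~\ref{main} that way, one must construct this cocycle,
compute its square, and identify it with the monodromy of the Ceresa cycle.
Here no group cocycle or spectral sequence is used, and the contraction
formula is needed only for classes of fiber degree zero, where it is a
pointwise identity of forms.

De Jong's proof of the formula for $\phi_L$ needs a second argument after the
one for divisors. It expresses $\phi_L$ as an integral over the family of
surfaces $C\times C$, which leads to a triple intersection of divisors. The
height formulas of Zhang \cite{zhang} and Gu \cite{gu} also go through such a
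triple intersection. That step remains if one forgets the metrics. Here it is
absent, since the lemma that handles divisors also handles the Ceresa cycle.
Those papers do prove more, namely identities of curvature forms or of
arithmetic heights, which we do not claim.

\end{document}
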